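\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\calT}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Counting conjugate shapes]{Counting conjugate shapes: a short proof of the Clark--Sadun deformation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Sadun proved that two nearby deformations of a substitution
tiling space are topologically conjugate exactly when their classes in
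$H^1$ differ by an element of the subspace contracted by the
substitution. We give a short proof based on the pigeonhole principle.
It shows more: modulo the contracted subspace, only finitely many
deformations of bounded distortion factor onto a given one. The same
setup gives brief proofs of their other principal results, on local
derivability, asymptotically negligible classes and generic weak
mixing.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

If we change the lengths of the two Fibonacci intervals, or the edge
vectors of the Penrose rhombi, we get a new tiling with the old
adjacencies. Its hull is homeomorphic to the old hull \cite{SW}, but the
translation action may be different. Which changes of shape does the
action detect? For small changes of a substitution tiling, Clark and
Sadun \cite{CS} gave a complete answer. Our purpose is to give a short
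proof of their theorem.

We work in their setting. Tiles are labelled polyhedra, finite in
number up to translation, that meet face to face and make $\R^d$ a
complex of closed balls. We fix a nonperiodic repetitive tiling $x$.
Its hull $\calT$ is the closure of the set of translates $x-\bz$, two
tilings being close when a small translation makes them agree on a
large ball about the origin.

A \emph{shape parameter} $f$ assigns a new vector to each edge of each
prototile. The prototiles may first be collared any number of times.
We always assume that $f$ is \emph{admissible}, meaning that the new
edges bound new polyhedra which fit together as the old ones did. The
result is a tiling $x_f$, whose tiles keep their labels, with hull
$\calT_f$. Since $f$ is a $1$-cocycle, it has a class $\I(f)$ in the
\v Cech cohomology $H^1(\calT,\R^d)$. A class is \emph{asymptotically
negligible} if its value between two occurrences of a patch tends to
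zero as the patch grows. Such classes form a subspace $N(\calT)$.
Section 2 makes these notions precise and proves the following.

\begin{thm}[Theorem \ref{suff2}]\label{suff}
If $\I(g)-\I(f)\in N(\calT)$, then $\calT_f$ and $\calT_g$ are
topologically conjugate. If $\I(g)=\I(f)$, they are mutually locally
derivable (MLD).
\end{thm}

In Section 3 the tiling comes from a primitive substitution $\sigma$,
with or without amalgamation. Let $S(\calT)\subset H^1(\calT,\R^d)$ be
the sum of the generalized eigenspaces of $\sigma^*$ with eigenvalues
of modulus less than $1$.

\begin{thm}[Theorem \ref{NS2}]\label{NS}
For a substitution tiling space, $N(\calT)=S(\calT)$.
\end{thm}

The main theorem is the local classification.

\begin{thm}[Theorem \ref{main2}]\label{main}
Let $\calT$ be a substitution tiling space and $f$ a shape parameter.
There is a neighborhood $U_f$ of $\I(f)$ in $H^1(\calT,\R^d)$ such
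that, for every $g$ with $\I(g)\in U_f$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\calT_g$ is topologically conjugate to $\calT_f$;
\item[(b)] $\calT_g$ factors onto $\calT_f$;
\item[(c)] $\I(g)-\I(f)\in S(\calT)$.
\end{enumerate}
\end{thm}

Theorems \ref{suff} and \ref{NS} and the equivalence of (a) and (c) are
Theorems 1.2, 1.3, 3.1 and 1.5 of \cite{CS}. The hard implication is
(a)$\Rightarrow$(c), and we know of no proof other than the original
one. That proof sorts the recurrences of a self-similar tiling into
finitely many families according to a ratio called the degree. It
compares $\calT_f$ with an auxiliary self-similar space through a
Perron--Frobenius decomposition, chooses a degree at which the list of
families is stable under perturbation, and then argues that a conjugacy
must match each family with itself.

We never determine how recurrences are matched. We only observe that at
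each scale there are boundedly many ways to match them. Among enough
shapes, two must therefore make the same choice at infinitely many
scales, and this forces their classes to agree modulo $S(\calT)$. The
outcome is a finiteness theorem that appears to be new. In it,
\emph{distortion} means the large-scale bi-Lipschitz constant of the
deformation.

\begin{thm}[Theorem \ref{finite2}]\label{finite}
Let $\calT$ be a substitution tiling space, and fix $f$ and $\kappa$.
As $g$ ranges over the shape parameters of distortion at most $\kappa$
for which $\calT_g$ factors onto $\calT_f$, the class $\I(g)$ meets
only finitely many cosets of $S(\calT)$.
\end{thm}

Theorem \ref{main} follows by deleting the unwanted cosets from a ball
about $\I(f)$.

Section 4 is independent of this argument. It recovers
\cite[Theorem 1.7]{CS}, in which $PF(\calT)$ is the space of classes of
linear deformations.

\begin{thm}[Theorem \ref{mix2}]\label{mix}
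If $\calT$ is a substitution tiling space and
$H^1(\calT,\R^d)\ne PF(\calT)\oplus S(\calT)$, then $\calT_f$ is
topologically weakly mixing for generic $\I(f)$.
\end{thm}

Several ingredients are borrowed. Describing deformations by functions
with pattern-equivariant increments is due to Kellendonk \cite{Ke}; see
also \cite{JS}. The proof of Theorem \ref{suff} is essentially that of
\cite{CS,Ke}. The ideas of transporting recurrences by a conjugacy and
of desubstituting them come from \cite[Theorems 3.7 and 3.4]{CS}; for
the first, compare \cite{HRS}. Pigeonholing at a large scale is how
Durand \cite{D} and Cortez, Durand and Petite \cite{CDP} bound the
number of factors of a linearly repetitive system. They count
conjugacy classes, whereas we count shapes inside a conjugacy class.
Kwapisz \cite{Kw} proved a related discreteness theorem for the linear
symmetries of a tiling space. In Theorem \ref{NS} we replace the
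hierarchical decomposition of recurrences used in \cite{CS} by a
geometric series, a device familiar from global shadowing \cite{F,BG}.

Two standard results are quoted without proof: the pattern-equivariant
description of $H^1$ and the recognizability of substitutions. Both are
also used in \cite{CS}, and both are stated below.

\section{The Map $\I$ and Recurrences}

For a tiling $y$ and points $\bp,\bq\in\R^d$, let $s_y(\bp,\bq)$ be the
supremum of the radii of open balls about the origin on which $y-\bp$
and $y-\bq$ agree, or $0$ if there is no such ball. When it is positive
we call $(\bp,\bq)$ a \emph{recurrence} of \emph{size} $s_y(\bp,\bq)$
and \emph{displacement} $\bq-\bp$. Translating both points by $\bz$
lowers the size by at most $|\bz|$. We write $s$ for $s_x$ and $s_f$
for $s_{x_f}$.

A tiling $y'$ is \emph{locally derivable} from $y$ if
$s_{y'}(\bp,\bq)\ge1$ whenever $s_y(\bp,\bq)$ is large enough. By
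translating the two points, this is equivalent to $s_{y'}\ge s_y-D$ for
some constant $D$. Two tilings are MLD if each is locally derivable
from the other, and then their hulls are called MLD as well.

A continuous function $F:\R^d\to\R^m$
\begin{itemize}
\item is \emph{local}, with radius $r$, if $F(\bp)=F(\bq)$ whenever
$s(\bp,\bq)>r$;
\item has \emph{local increments}, with radius $r$, if
$F(\bp+\bz)-F(\bp)=F(\bq+\bz)-F(\bq)$ whenever $s(\bp,\bq)>r+|\bz|$;
\item is \emph{negligible} if $F(\bq)-F(\bp)\to0$ as
$s(\bp,\bq)\to\infty$.
\end{itemize}
Uniform limits of local functions are negligible. By finite local
complexity, for every $r$ there is a ball that contains, for each
$\bp$, a point $\bq$ with $s(\bp,\bq)>r$. Hence negligible functions,
and local functions in particular, are bounded. For the same reason a
function with local increments has bounded increments over distances
at most $1$, and so satisfies
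\begin{equation}\label{lip}
|F(\bq)-F(\bp)|\le C|\bq-\bp|+C
\end{equation}
for some constant $C$.

The theorem of Kellendonk and Putnam \cite{KP}, in the form given in
\cite[\S2.4]{Ke}, says that
\[
H^1(\calT,\R^m)=\{\text{functions with local increments}\}/
\{\text{local functions}\}.
\]
The class $[F]$ is that of the cochain assigning to each edge of $x$
the increment of $F$ along it. (These references use smooth functions.
This makes no difference, since mollifying $F$ changes it by a local
function.) The value of $[F]$ on a recurrence $(\bp,\bq)$ of large size
is $F(\bq)-F(\bp)$. Thus $[F]$ is asymptotically negligible in the
sense of \cite{CS} precisely when $F$ is negligible.

Now let $f$ be a shape parameter. Map each cell of each (collared)
prototile homeomorphically onto the deformed cell, by induction on
dimension, using the same map on cells that are glued together
somewhere in $x$. This gives a homeomorphism $F$ of $\R^d$ that carries
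$x$ to $x_f$ and is the same, up to translation, on all tiles of one
collared type. So $F$ has local increments, $F^{-1}$ has local
increments with respect to $x_f$, and $\I(f)=[F]$. We write $G$ for the
homeomorphism that goes with $g$.

We say that $f$ has \emph{distortion at most} $\kappa\ge1$ if, for some
constant $C$ and all $\bp,\bq$,
\[
\kappa^{-1}|\bq-\bp|-C\le|F(\bq)-F(\bp)|\le\kappa|\bq-\bp|+C.
\]
By \eqref{lip}, applied to $F$ and $F^{-1}$, every shape parameter has
finite distortion.

\begin{lem}\label{sizes}
If $f$ has distortion at most $\kappa$, there is a constant $C'$ such
that, for all $\bp,\bq$,
\[
\kappa^{-1}s(\bp,\bq)-C'\le s_f(F(\bp),F(\bq))\le\kappa\, s(\bp,\bq)+C'.
\]
\end{lem}

\begin{proof}
Suppose that $s(\bp,\bq)$ exceeds $t$ by a sufficiently large constant.
Then translation by $\bq-\bp$ carries the collared tiles meeting the
ball $B(\bp,t)$ to those meeting $B(\bq,t)$, and translation by
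$F(\bq)-F(\bp)$ does the same for their images under $F$. These images
cover $B(F(\bp),\kappa^{-1}t-C)$, which gives the first inequality. The
same argument for $F^{-1}$ gives the second.
\end{proof}

\begin{thm}[Theorem \ref{suff}]\label{suff2}
If $\I(g)-\I(f)\in N(\calT)$, then $\calT_f$ and $\calT_g$ are
topologically conjugate. If $\I(g)=\I(f)$, they are MLD.
\end{thm}

\begin{proof}
The function $\Psi=G-F$ is negligible, hence bounded. Given
$\ba=F(\bp)$ and $\bb=F(\bq)$, put $\bu=\Psi(\bq)-\Psi(\bp)$. The pair
$(\ba,\bb+\bu)$ is the translate of $(G(\bp),G(\bq))$ by the bounded
vector $-\Psi(\bp)$. As $s_f(\ba,\bb)\to\infty$, Lemma \ref{sizes} gives
$s(\bp,\bq)\to\infty$, and therefore $\bu\to0$ and
$s_g(\ba,\bb+\bu)\to\infty$. So the map $x_f-\ba\mapsto x_g-\ba$ is
uniformly continuous. By symmetry so is its inverse, and it extends to
a conjugacy of the hulls.

If $\I(g)=\I(f)$, then $\Psi$ is local, so $\bu=0$ once $s_f(\ba,\bb)$
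is large. Thus $x_g$ is locally derivable from $x_f$, and vice versa.
\end{proof}

In the other direction, every factor map nearly preserves recurrences.

\begin{lem}\label{transport}
Let $\phi:\calT_g\to\calT_f$ be a factor map and let $\epsilon>0$.
There is a constant $C$ such that, if $x_g$ has a recurrence of size
$t>C$ and displacement $\bz\neq0$, then $x_f$ has a recurrence of size
at least $t-C$ whose displacement is within $\epsilon$ of $\bz$.
\end{lem}

\begin{proof}
Put $y=\phi(x_g)$. We may assume that each tile of $y$ contains a ball
of radius $\epsilon$, so that distinct translates of a tile in $y$
differ by at least $2\epsilon$. By uniform continuity of $\phi$, there
is a $C$ such that $s_g(\ba,\bb)>C$ implies $s_y(\ba,\bb+\bu)>1$ for
some $\bu$ with $|\bu|<\epsilon$. By our assumption on $\epsilon$, this
$\bu$ is unique, and it is locally constant as $\ba$ and $\bb$ are
translated together.

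If $s_g(\ba,\bb)=t$, one vector $\bu$ therefore serves for all the
pairs $(\ba+\bw,\bb+\bw)$ with $|\bw|<t-C$. Hence
$s_y(\ba,\bb+\bu)\ge t-C$. Every finite patch of $y$ occurs in $x_f$,
so $x_f$ has such a recurrence too.
\end{proof}

\section{Substitution Tiling Spaces}

From now on $x$ is \emph{pseudo-self-similar}: for some $\lambda>1$,
the tilings $x$ and $\lambda x$ are MLD. The substitution is the
homeomorphism of $\calT$ given by $\sigma(x-\bz)=x-\lambda\bz$.

This is the class of spaces treated in \cite{CS}. It includes the space
of any primitive nonperiodic substitution. Indeed, after passing to a
power, which does not change $S(\calT)$, the substitution fixes some
tiling $x$. The substitution rule derives $x$ locally from $\lambda x$.
Solomyak's recognizability theorem \cite{So} says that supertiles are
determined by the tiles within a bounded distance, so that $\lambda x$
is locally derivable from $x$.

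Since $s_{\lambda x}(\lambda\bp,\lambda\bq)=\lambda s(\bp,\bq)$, the
hypothesis says that $s(\lambda\bp,\lambda\bq)$ is within a constant
$D$ of $\lambda s(\bp,\bq)$. Iterating, with $\rho=D/(\lambda-1)$, we
get
\begin{equation}\label{scale}
\lambda^n\bigl(s(\bp,\bq)-\rho\bigr)\le s(\lambda^n\bp,\lambda^n\bq)
\le\lambda^n\bigl(s(\bp,\bq)+\rho\bigr)\qquad(n\ge0).
\end{equation}
Consequently, rescaling the variable by $\lambda^{\pm1}$ preserves both
locality and locality of increments, and
$\sigma^*[F]=[F(\lambda\,\cdot)]$ is invertible.

We also recover the fact \cite{AP} that $H^1(\calT,\R)$ has finite
dimension. If the increments of $F$ have radius $r$, those of
$F(\lambda^n\cdot)$ have radius $\rho+\lambda^{-n}r$. So a high power of
$\sigma^*$ embeds any finite-dimensional subspace in the space of
classes whose increments have radius $\rho+1$. The latter space has
finite dimension, by finite local complexity.

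Choose $\Phi:\R^d\to\R^m$ whose components represent a basis of
$H^1(\calT,\R)$. There are an $m\times m$ matrix $M$ and a local
function $\beta$ with
\begin{equation}\label{Phi}
\Phi(\lambda\bz)=M\Phi(\bz)+\beta(\bz).
\end{equation}
Each class in $H^1(\calT,\R^d)$ is $[L\Phi]$ for a unique $d\times m$
matrix $L$, and we identify the class with $L$. Then $\sigma^*L=LM$ and
\[
S(\calT)=\{L: LM^n\to0\},
\]
where the convergence is automatically exponential.

Put $\Delta(\bp,\bq)=\Phi(\bq)-\Phi(\bp)$, and write $L_f$ for $\I(f)$.
Since $F-L_f\Phi$ is local,
\begin{equation}\label{disp}
F(\bq)-F(\bp)=L_f\Delta(\bp,\bq)\quad\text{when $s(\bp,\bq)$ is large.}
\end{equation}
Let $r\ge1$ be a radius for $\beta$ and for the increments of $\Phi$,
and let $A$ be the largest diameter of a tile of $x$. Call a recurrence
of $x$ \emph{deep} if its size exceeds $R=r+\rho+A$.

\begin{lem}\label{deep}
\begin{enumerate}
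\item[(i)] If $(\bp,\bq)$ is deep, then
$s(\lambda^n\bp,\lambda^n\bq)\ge\lambda^n$ and
$\Delta(\lambda^n\bp,\lambda^n\bq)=M^n\Delta(\bp,\bq)$ for all $n\ge0$.
\item[(ii)] The values of $\Delta$ on deep recurrences span $\R^m$.
\item[(iii)] For each $K$, the function $\Delta$ takes finitely many
values on deep recurrences with $|\bq-\bp|\le K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{scale}, $s(\lambda^n\bp,\lambda^n\bq)>\lambda^nr$. Hence
$\beta(\lambda^n\bp)=\beta(\lambda^n\bq)$ for all $n$, and we apply
\eqref{Phi} repeatedly.

(ii) Otherwise some nontrivial linear combination of the components of
$\Phi$ would be local with radius $R$, and so would represent $0$.

(iii) Translating both points by at most $A$ does not change $\Delta$,
so we may assume that $\bp$ is a vertex. Then so is $\bq$. There are
finitely many patches of radius $r+K+1$ about vertices. Each has
finitely many vertices, and determines the increments of $\Phi$ from
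its center over distances at most $K$.
\end{proof}

Using (ii), fix deep recurrences $(\bp_i,\bq_i)$, $1\le i\le m$, whose
$\Delta$-values form a basis of $\R^m$. After a linear change of $\Phi$,
we may take it to be the standard basis $\be_1,\dots,\be_m$. Thus
\begin{equation}\label{test}
s(\lambda^n\bp_i,\lambda^n\bq_i)\ge\lambda^n,\qquad
\Delta(\lambda^n\bp_i,\lambda^n\bq_i)=M^n\be_i.
\end{equation}

\begin{thm}[Theorem \ref{NS}]\label{NS2}
$N(\calT)=S(\calT)$.
\end{thm}

\begin{proof}
If $L\Phi$ is negligible, then \eqref{test} gives $LM^n\be_i\to0$ for
every $i$, so $L\in S(\calT)$. Conversely, let $L\in S(\calT)$.
Iterating \eqref{Phi} gives
\[
L\Phi(\bz)=LM^n\Phi(\lambda^{-n}\bz)+
\sum_{j=0}^{n-1}LM^j\beta(\lambda^{-j-1}\bz).
\]
As $n\to\infty$ the first term tends to zero. The sum converges
uniformly, since $\beta$ is bounded and $LM^j\to0$ exponentially. So
$L\Phi$ is a uniform limit of local functions, and is negligible.
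\end{proof}

We come to the counting argument.

\begin{thm}[Theorem \ref{finite}]\label{finite2}
Fix $f$ and $\kappa$. As $g$ ranges over the shape parameters of
distortion at most $\kappa$ for which $\calT_g$ factors onto $\calT_f$,
the class $\I(g)$ meets only finitely many cosets of $S(\calT)$.
\end{thm}

\begin{proof}
Enlarge $\kappa$ so that it also bounds the distortion of $f$. Choose
$K>\kappa^2\max(1,|\bq_1-\bp_1|,\dots,|\bq_m-\bp_m|)$, and then $k\ge0$
with $\lambda^k/K-\rho>R$. Let $W$ be the set of values of $\Delta$ on
deep recurrences with $|\bq-\bp|\le K\lambda^k$. It is finite by Lemma
\ref{deep}(iii), and it does not depend on $g$. We claim that every $g$
as in the statement satisfies
\begin{equation}\label{claim}
\dist\bigl(L_gM^n\be_i,\ L_fM^{n-k}W\bigr)\to0
\quad\text{as }n\to\infty,\qquad 1\le i\le m.
\end{equation}

Fix $g$, a factor map, $i$ and $\epsilon>0$, and let $n$ be large. The
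terms $O(1)$ below may depend on these choices, but not on $n$. Apply
$G$ to the pair $(\lambda^n\bp_i,\lambda^n\bq_i)$. By \eqref{disp},
\eqref{test} and Lemma \ref{sizes}, the result is a recurrence of $x_g$
of size at least $\lambda^n/\kappa-O(1)$. Its displacement is
$L_gM^n\be_i$, of length at most $\kappa\lambda^n|\bq_i-\bp_i|+O(1)$.
Lemma \ref{transport} turns it into a recurrence $(F(\bp),F(\bq))$ of
$x_f$, of size at least $\lambda^n/\kappa-O(1)$, with
\[
|F(\bq)-F(\bp)-L_gM^n\be_i|<\epsilon.
\]
Returning to $x$ costs one more factor of $\kappa$, so for large $n$,
\[
s(\bp,\bq)\ge\lambda^n/K,\qquad|\bq-\bp|\le K\lambda^n.
\]
Now shrink $(\bp,\bq)$ by the factor $\lambda^{n-k}$. The new pair has
length at most $K\lambda^k$, and by \eqref{scale} it has size at least
$\lambda^k/K-\rho>R$. Its $\Delta$-value is therefore some $\bw\in W$.
By \eqref{disp} and Lemma \ref{deep}(i),
$F(\bq)-F(\bp)=L_fM^{n-k}\bw$. This proves \eqref{claim}.

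Take any $|W|^m+1$ shape parameters as in the statement. For each
$n\ge k$, assign to each of them a tuple $(\bw_1,\dots,\bw_m)\in W^m$
that realizes the distances in \eqref{claim}. Two of them receive the
same tuple, and some pair $g,h$ does so for infinitely many $n$, say
$n_1<n_2<\cdots$. Then
\[
(L_g-L_h)M^{n_j}\to0 .
\]
The matrices $L$ with $LM^{n_j}\to0$ form a $\sigma^*$-invariant
subspace on which $(\sigma^*)^{n_j}\to0$. All eigenvalues of $\sigma^*$
on this subspace have modulus less than $1$, so $L_g-L_h\in S(\calT)$.
Hence at most $|W|^m$ cosets occur.
\end{proof}

\begin{thm}[Theorem \ref{main}]\label{main2}
For every $f$ there is a neighborhood $U_f$ of $\I(f)$ in
$H^1(\calT,\R^d)$ such that, when $\I(g)\in U_f$, the following are
equivalent: {\rm(a)} $\calT_g$ is topologically conjugate to $\calT_f$;
{\rm(b)} $\calT_g$ factors onto $\calT_f$;
{\rm(c)} $\I(g)-\I(f)\in S(\calT)$.
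\end{thm}

\begin{proof}
Theorems \ref{NS2} and \ref{suff2} give (c)$\Rightarrow$(a), and
(a)$\Rightarrow$(b) is trivial. For (b)$\Rightarrow$(c), let $f$ have
distortion at most $\kappa$, and let $C$ be the constant in \eqref{lip}
for $\Phi$. The function $G-F$ differs from $(L_g-L_f)\Phi$ by a
bounded function. So if $\|L_g-L_f\|<1/(2\kappa C)$ in operator norm,
the increments of $G$ and $F$ from $\bp$ to $\bq$ differ by at most
$|\bq-\bp|/(2\kappa)$ plus a constant, and $g$ has distortion at most
$2\kappa$. By Theorem \ref{finite2}, the classes in this ball that
satisfy (b) lie in finitely many cosets of $S(\calT)$. Cosets are
closed. Delete from the ball those of them that do not contain $L_f$,
and let $U_f$ be what remains.
\end{proof}

Some restriction to a neighborhood is necessary. The deformation
$\bz\mapsto\lambda\bz$ gives a tiling that is MLD to $x$, although it
differs from the identity by an unbounded function, which cannot be
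negligible.

\section{Ergodic Properties}

Let $PF(\calT)$ consist of the classes of linear maps $\R^d\to\R^d$.
Nonzero linear maps are unbounded, so this space has dimension $d^2$
and meets $S(\calT)=N(\calT)$ only in $0$. Recall that $\calT_f$ is
\emph{topologically weakly mixing} if all its continuous eigenfunctions
are constant. The next proof starts from the same eigenvalue condition
as \cite[\S4]{CS}, and continues with a rounding argument that goes
back to Pisot \cite{P}.

\begin{thm}[Theorem \ref{mix}]\label{mix2}
If $H^1(\calT,\R^d)\ne PF(\calT)\oplus S(\calT)$, then $\calT_f$ is
topologically weakly mixing whenever $\I(f)$ lies outside a certain
countable union of proper algebraic subsets of $H^1(\calT,\R^d)$.
\end{thm}

\begin{proof}
Let $Q$ be the space of row vectors $\ell\in\R^m$ modulo those with
$\ell M^n\to0$. The codimension of $S(\calT)$ is $d\dim Q$, so the
hypothesis says that $\dim Q>d$.

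Let $\Lambda\subset Q$ be the image of the set of $\ell$ for which
$\ell M^n-a_n\to0$ with some $a_n\in\Z^m$. For such a sequence,
$a_{n+1}$ is eventually the integer vector nearest to $a_nM$, so only
countably many tails $(a_n)_{n\ge n_0}$ occur. Two vectors $\ell$ with
the same tail have the same image in $Q$. Hence $\Lambda$ is countable.

Suppose $\calT_f$ has a nonconstant continuous eigenfunction $E$. We
can normalize it so that $E(x_f-\bz)=e^{2\pi i\bk\bz}$ for a row vector
$\bk\ne0$. Apply the uniform continuity of $E$ to the images under $F$
of the recurrences \eqref{test}. This shows that each entry of
$\bk L_fM^n$ tends to $0$ modulo $1$, so the image of $\bk L_f$ in $Q$
lies in $\Lambda$. Thus either the $d$ rows of $L_f$ are linearly
dependent in $Q$, or they become so when some nonzero element of
$\Lambda$ is added to the list. These are countably many algebraic
conditions on $L_f$, and each is proper because $\dim Q>d$.
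\end{proof}

\end{document}
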